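\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{{\rm d}}
\newcommand{\cm}{\mathfrak{m}}
\newcommand{\fin}{{\rm fin}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{Random Corners, Classical Convolution, and Comparison Measures}
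\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We express the mean spectral measure of $A+UBU^*$, where $U$ is a Haar unitary matrix, exactly in terms of classical convolutions of the mean spectral measures of random corners of $A$ and $B$. As a consequence, Hein\"avaara's comparison of classical and free convolution by a positive measure on the plane is the limit of a theorem which holds in every finite dimension.

A parallel formula for free convolution is applied to the finite free convolution of polynomials of degree $d$. Here a comparison measure exists if one polynomial has a root of multiplicity $d-1$, but not in general. This proves a case of Hein\"avaara's conjecture on finite free convolution in every degree and disproves its two-dimensional strengthening. The full conjecture remains open.
\end{abstract}

\maketitle
\tableofcontents

\section*{Preface}

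The spectrum of a sum of two Hermitian matrices depends on the relative position of their eigenbases. If the eigenvectors are matched by a random permutation, the mean spectral measure of the sum is a classical convolution. If they are rotated by a random unitary matrix, it approaches a free convolution as the dimension grows. Hein\"avaara discovered that the difference of these two convolutions is governed by a positive measure on the plane.

We ask what remains of this in a fixed dimension. For random rotations the whole statement remains true. The reason is that all corners of a randomly rotated matrix, taken together, turn the addition of matrices into classical convolution, and that their spectra depend on the size of the corner in a convex way.

For the zeros of expected characteristic polynomials the answer is different. Positivity holds for perturbations of rank one, but it fails for a pair of cubic polynomials.

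\section{Introduction}

\subsection{Four ways of adding two spectra}

All measures in this paper have compact support. For a Hermitian matrix $A\in M_N(\C)$ let $\mu_A$ be its empirical eigenvalue distribution, and put $\tr=\frac1N\Tr$. For a monic real-rooted polynomial $p$ let $\mu_p$ be its empirical root distribution. We write $D_x\mu$ for the image of $\mu$ under $t\mapsto xt$, and $D_xp$ for the monic polynomial whose roots are those of $p$ multiplied by $x$. The letter $U$ always denotes a Haar distributed unitary matrix.

We consider four families of probability measures indexed by $(x,y)\in\R^2$. Classical and free convolution of probability measures $\mu,\nu$ give
\[
\pi^{\ast}_{x,y}=D_x\mu\ast D_y\nu,\qquad \pi^{\boxplus}_{x,y}=D_x\mu\boxplus D_y\nu .
\]
Hermitian matrices $A,B\in M_N(\C)$, and monic real-rooted polynomials $p,q$ of degree $d$, give
\[
\pi^{U}_{x,y}=\E\,\mu_{xA+yUBU^*},\qquad \pi^{\fin}_{x,y}=\mu_{D_xp\,\boxplus_d\,D_yq}.
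\]
Here
\begin{equation}\label{eq:ffc}
(p\boxplus_dq)(z)=\frac1{d!}\sum_{k=0}^dp^{(k)}(z)\,q^{(d-k)}(0)
\end{equation}
is the \emph{finite free convolution}. It is real-rooted and symmetric in $p,q$, and it equals $\E\det(z-A-UBU^*)$ when $p,q$ are the characteristic polynomials of $A,B$; see \cite{MSS22}. The last two families are the standard finite-dimensional models of free convolution.

\subsection{Comparison measures}

\begin{definition}\label{def:cm}
Let $\pi,\pi'$ be two such families. A finite, non-negative, compactly supported measure $\cm$ on $\R^2$ is a \emph{comparison measure of $\pi$ over $\pi'$} if
\begin{equation}\label{eq:cm}
\int f\,\dd\pi_{x,y}-\int f\,\dd\pi'_{x,y}=x^2y^2\int_{\R^2}f^{(4)}(xa+yb)\,\cm(\dd a,\dd b)
\end{equation}
for all $x,y\in\R$ and $f\in C^4(\R)$.
\end{definition}

Hein\"avaara \cite{Hei26} proved that $\pi^\ast$ has an absolutely continuous comparison measure over $\pi^\boxplus$ for all $\mu,\nu$. In particular $\int f\,\dd(\mu\boxplus\nu)\le\int f\,\dd(\mu\ast\nu)$ whenever $f^{(4)}\ge0$. His work was motivated by the following finite-dimensional statement.

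\begin{conjecture}[{\cite[Conjecture 5.2]{Hei26}}]\label{conj}
If $f^{(4)}\ge0$, then $\int f\,\dd\mu_{p\boxplus_dq}\le\int f\,\dd(\mu_p\boxplus\mu_q)$.
\end{conjecture}

His theorem raises the question whether comparison measures exist in finite dimension at all. We formulate it for both models; to our knowledge neither part has been answered before.

\begin{problem}\label{prob}${}$
\begin{enumerate}[\rm(a)]
\item Let $\mu=\mu_A$ and $\nu=\mu_B$. Is there a comparison measure of $\pi^\ast$ over $\pi^U$?
\item Let $\mu=\mu_p$ and $\nu=\mu_q$. Is there a comparison measure of $\pi^\boxplus$ over $\pi^\fin$?
\end{enumerate}
\end{problem}

A positive answer to (b) would imply Conjecture \ref{conj}.

\subsection{Summary of results}

We show that the answer is yes for (a) and no for (b).

A bounded random Hermitian matrix $M\in M_N(\C)$ is \emph{invariant} if its law is unchanged by unitary conjugation. Let $M_k$ be its upper left $k\times k$ corner, and define
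\[
\lambda_k^M=k\,\E\,\mu_{M_k},\qquad \lambda_0^M=0,\qquad \Delta_k^M=\lambda_k^M-\lambda_{k-1}^M,\qquad 1\le k\le N.
\]
Each $\Delta_k^M$ is a signed measure of mass one. For a deterministic matrix $A$, the superscript $A$ refers to $M=UAU^*$.

\begin{theorem}\label{thm:kin}
If $M,M'\in M_N(\C)$ are independent and invariant, then
\begin{equation}\label{eq:kin}
\lambda_n^{M+M'}=\sum_{k=1}^n\Delta_k^M\ast\Delta_{n+1-k}^{M'},\qquad 1\le n\le N.
\end{equation}
In particular, for all Hermitian $A,B\in M_N(\C)$,
\[
\E\,\mu_{A+UBU^*}=\frac1N\sum_{k=1}^N\Delta_k^A\ast\Delta_{N+1-k}^B .
\]
\end{theorem}

For $1\le k<N$ let $v_k\in\C^k$ consist of the first $k$ entries of the $(k+1)$st column of $M$. Define a non-negative measure $\tau_k^M$ by
\[
\int f\,\dd\tau_k^M=\frac1k\,\E\langle v_k,f(M_k)v_k\rangle .
\]
The measure $\tau_k^A$ is supported in the convex hull of the spectrum of $A$.

\begin{theorem}\label{thm:haar}
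Let $N\ge2$, let $A,B\in M_N(\C)$ be Hermitian, and put $\mu=\mu_A$, $\nu=\mu_B$. Then
\begin{equation}\label{eq:mN}
\cm=\frac1{N^2}\sum_{j,l=1}^{N-1}\min\{jl,(N-j)(N-l)\}\;\tau_j^A\otimes\tau_l^B
\end{equation}
is a comparison measure of $\pi^\ast$ over $\pi^U$, of total mass $\frac{N^2}{12(N^2-1)}\Var(\mu)\Var(\nu)$. Consequently, for each fixed $N\ge2$ and real $f\in C^4(\R)$ the following are equivalent.
\begin{enumerate}[\rm(1)]
\item $\E\tr f(A+UBU^*)\le\int f\,\dd(\mu_A\ast\mu_B)$ for all Hermitian $A,B\in M_N(\C)$.
\item $f^{(4)}\ge0$.
\end{enumerate}
\end{theorem}

\begin{remark}
Let $N\to\infty$ along uniformly bounded matrices with $\mu_A\to\mu$ and $\mu_B\to\nu$. By asymptotic freeness \cite{Voi91}, any weak limit point of \eqref{eq:mN} is a comparison measure of $\pi^\ast$ over $\pi^\boxplus$. Thus Theorem \ref{thm:haar} contains Hein\"avaara's theorem, apart from absolute continuity. For free convolution, logarithmic test functions had been treated earlier by Arizmendi and Johnston \cite{AJ23}, and higher-order convex orders were studied afterwards by Soong \cite{Soo26}.
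\end{remark}

\begin{remark}
The joint eigenvalue densities of random corners and of $A+UBU^*$ are known; see \cite{Ols13,Far15} and \cite{Zub18}. We have not found the relation \eqref{eq:kin} between the mean measures in the literature. Its proof is an algebraic version of an idea from physics, namely to linearize addition by evaluating the Fourier transform at a supermatrix; see \cite{MZ10}. For Gaussian matrices, the generating function \eqref{eq:Phi} below is the familiar one behind the formulas of \cite{HZ86,HT03}.
\end{remark}

The free counterpart of a corner is the compression $\mu_s$ of $\mu$ by a free projection of trace $s\in(0,1]$. Put $\lambda_s^\mu=s\mu_s$ and $\lambda^\mu_0=0$. The derivative $\Delta_s^\mu=\partial_s\lambda_s^\mu$ is a compactly supported distribution; see \eqref{eq:Ds}.

\begin{theorem}\label{thm:free}
For all compactly supported probability measures $\mu,\nu$,
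\[
\mu\boxplus\nu=\int_0^1\Delta_s^\mu\ast\Delta_{1-s}^\nu\,\dd s .
\]
\end{theorem}

This formula is closely related to the explicit density in \cite{Hei26}; see Remark \ref{rem:H}. It is our tool for the second part of Problem \ref{prob}.

\begin{theorem}\label{thm:fin}
Let $p,q$ be monic and real-rooted of degree $d\ge2$, and put $\mu=\mu_p$, $\nu=\mu_q$.
\begin{enumerate}[\rm(1)]
\item\label{fin1} If $p$ or $q$ has a root of multiplicity at least $d-1$, then $\pi^\boxplus$ has a comparison measure over $\pi^\fin$. In particular Conjecture \ref{conj} holds for such pairs.
\item\label{fin2} If $p(z)=q(z)=z^3-z$, then $\pi^\boxplus$ has no comparison measure over $\pi^\fin$.
\end{enumerate}
\end{theorem}

By \eqref{fin1}, three is the smallest degree in which \eqref{fin2} can happen.

\begin{remark}
We do not settle Conjecture \ref{conj}. Part \eqref{fin2} does not contradict it, but shows that it cannot be obtained from a positive measure on the plane, as the inequality in \cite{Hei26} was. The conjecture is known to leading order \cite{Hei26}, and the corresponding bound on the extreme roots follows from \cite{MSS22}. Related inequalities for the values of finite free convolutions are proved in \cite{KSY26}.
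\end{remark}

\subsection{Organization of the paper}
\begin{itemize}
\item Section \ref{sec:prel}: We collect facts on distributions, Schur functions and free probability.
\item Section \ref{sec:haar}: We prove Theorem \ref{thm:kin}, compute the second differences of $k\mapsto\lambda_k^M$, and deduce Theorem \ref{thm:haar}.
\item Section \ref{sec:free}: The same two computations are carried out for free compressions, which gives Theorem \ref{thm:free}.
\item Section \ref{sec:fin}: We prove Theorem \ref{thm:fin} and pose some problems.
\end{itemize}

\section{Preliminaries}\label{sec:prel}

\subsection{Distributions on the plane}

A compactly supported distribution is determined by its values on polynomials, and also by its Laplace transform. We say that a compactly supported distribution $W$ on $\R^2$, in the variables $(a,b)$, \emph{represents} a family $\pi$ if
\[
\int f\,\dd\pi_{x,y}=\langle W,f(xa+yb)\rangle,\qquad x,y\in\R,\ f\in C^\infty(\R).
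\]

\begin{lemma}\label{lem:rep}
Let $W,W'$ represent $\pi,\pi'$. A finite, non-negative, compactly supported measure $\cm$ is a comparison measure of $\pi$ over $\pi'$ if and only if $W-W'=\partial_a^2\partial_b^2\cm$.
\end{lemma}
\begin{proof}
If the identity holds, testing it against $f(xa+yb)$ gives \eqref{eq:cm} for smooth $f$, and then for $f\in C^4$ by approximation. Conversely, \eqref{eq:cm} with $f=\exp$ says that the two sides of the identity have the same Laplace transform.
\end{proof}

\subsection{Schur functions}

Our reference is \cite[Chapter I]{Mac95}. Let $\Lambda$ be the algebra of symmetric functions and $\Lambda_N$ that of symmetric polynomials in $N$ variables. They are evaluated at a matrix through its eigenvalues. The Schur functions $s_\kappa$ of length $\ell(\kappa)\le N$ form a basis of $\Lambda_N$, and the others span the kernel of $\Lambda\to\Lambda_N$. Write $(i|j)$ for the hook partition $(i+1,1^j)$. The power sums satisfy
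\begin{equation}\label{eq:hooks}
\mathsf p_n=\sum_{i+j=n-1}(-1)^js_{(i|j)},\qquad n\ge1.
\end{equation}

Put $(t)_\kappa=\prod_{(r,c)\in\kappa}(t+c-r)$, and let $H_\kappa$ be the product of the hook lengths. We have $e^{\mathsf p_1}=\sum_\kappa s_\kappa/H_\kappa$ and $s_\kappa(I_N)=(N)_\kappa/H_\kappa$. Moreover $\E\,s_\kappa(XUAU^*)=s_\kappa(X)s_\kappa(A)/s_\kappa(I_N)$ by Schur's lemma. Together these give the usual character expansion: for invariant $M$ and $X\in M_N(\C)$,
\begin{equation}\label{eq:HC}
Z_M(X):=\E\,e^{\Tr(XM)}=\sum_{\ell(\kappa)\le N}t_\kappa(M)\,s_\kappa(X),\qquad t_\kappa(M)=\frac{\E\,s_\kappa(M)}{(N)_\kappa}.
\end{equation}
The following specialization is classical; we include the short proof.

\begin{lemma}\label{lem:chi}
Let $\chi\colon\Lambda\to\C[\xi,\eta]$ be the homomorphism with $\chi(\mathsf p_n)=\xi^n-\eta^n$. Then $\chi(s_{(i|j)})=(\xi-\eta)\xi^i(-\eta)^j$, and $\chi(s_\kappa)=0$ if $\kappa$ is neither empty nor a hook.
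\end{lemma}
\begin{proof}
The Cauchy identity gives
\[
\sum_\kappa\chi(s_\kappa)s_\kappa(x_1,x_2,\dots)=\prod_r\frac{1-\eta x_r}{1-\xi x_r}=\sum_{i,j\ge0}\xi^i(-\eta)^jh_ie_j .
\]
Now use $h_i=s_{(i-1|0)}$, $e_j=s_{(0|j-1)}$ and Pieri's rule $h_ie_j=s_{(i-1|j)}+s_{(i|j-1)}$ for $i,j\ge1$.
\end{proof}

\subsection{Transforms in free probability}

Let $\mu$ have mean $\bar\mu$, Cauchy transform $G_\mu(z)=\int(z-t)^{-1}\mu(\dd t)$, and $F_\mu=1/G_\mu$. The $R$-transform is the power series defined by
\begin{equation}\label{eq:R}
z=F_\mu(z)+R_\mu(G_\mu(z))
\end{equation}
for large $|z|$. Its coefficients are the free cumulants, and $R_{\mu\boxplus\nu}=R_\mu+R_\nu$. Let $X$ have law $\mu$, and let $P$ be a projection of trace $s$ which is free from $X$. Then $\mu_s$ is the law of $PXP$ in the compressed algebra. It is supported in the convex hull of the support of $\mu$, and
\begin{equation}\label{eq:Rs}
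R_{\mu_s}(g)=R_\mu(sg).
\end{equation}
See \cite[Lectures 12 and 14]{NS06} for these facts. In particular $\mu_s$ has mean $\bar\mu$ and variance $s\Var(\mu)$. By \cite[Proposition 2.2]{Maa92} there is therefore a non-negative measure $\sigma_s^\mu$ of mass $\Var(\mu)$ with
\begin{equation}\label{eq:sigma}
F_{\mu_s}(z)=z-\bar\mu-s\int\frac{\sigma_s^\mu(\dd t)}{z-t}.
\end{equation}
It is supported in the same convex hull, since $F_{\mu_s}$ is analytic and real on the rest of $\R$.

\section{From random corners to random sums}\label{sec:haar}

\subsection{A multiplicative generating function}

We work with formal power series in $\theta$ over the ring $\C[u]/(u^N)$, in which $1-u$ is invertible. For an invariant $M\in M_N(\C)$ set
\begin{equation}\label{eq:Phi}
\Phi_M=(1-u)^2\sum_{k=1}^Nu^{k-1}\,\E\Tr e^{\theta M_k}.
\end{equation}

\begin{proposition}\label{prop:mult}
If $M,M'$ are independent and invariant, then $\Phi_{M+M'}=\Phi_M\Phi_{M'}$.
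\end{proposition}
\begin{proof}
Step 1. The corner $M_k$ is invariant, and $Z_{M_k}(X)=Z_M(X\oplus0)$. Comparing coefficients in \eqref{eq:HC} gives
\[
\E\,s_\kappa(M_k)=(k)_\kappa\,t_\kappa(M)
\]
for $\ell(\kappa)\le k$. This also holds for $k<\ell(\kappa)\le N$, where both sides vanish. For a hook with $i+j+1=n$ boxes we have
\[
(k)_{(i|j)}=n!\binom{k+i}{n},\qquad \sum_{k\ge1}\binom{k+i}{n}u^{k-1}=\frac{u^j}{(1-u)^{n+1}}.
\]
We expand the exponential in \eqref{eq:Phi}, apply \eqref{eq:hooks}, and use $\sum_kku^{k-1}=(1-u)^{-2}$ for the constant term. The result is
\begin{equation}\label{eq:Phihook}
\Phi_M=1+\theta\sum_{i\ge0}\sum_{j=0}^{N-1}t_{(i|j)}(M)\,\xi^i(-\eta)^j,\qquad \xi=\frac{\theta}{1-u},\quad \eta=\frac{u\theta}{1-u}.
\end{equation}

Step 2. Insert these values of $\xi,\eta$ in Lemma \ref{lem:chi}, and note that $\xi-\eta=\theta$ and $\eta^N=0$. Then $\chi(s_\kappa)=0$ whenever $\ell(\kappa)>N$, so $\chi$ is a homomorphism on $\Lambda_N$. It sends elements of degree $n$ to multiples of $\theta^n$, and hence extends to formal series. By \eqref{eq:HC} and \eqref{eq:Phihook} we have $\Phi_M=\chi(Z_M)$. Since $Z_{M+M'}=Z_MZ_{M'}$ by independence, the claim follows.
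\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kin}]
Write $\widehat\rho(\theta)=\int e^{\theta t}\rho(\dd t)$. By definition,
\[
\sum_{k=1}^Nu^{k-1}\widehat{\lambda^M_k}=\frac{\Phi_M}{(1-u)^2},\qquad \sum_{k=1}^Nu^{k-1}\widehat{\Delta^M_k}=\frac{\Phi_M}{1-u}.
\]
By Proposition \ref{prop:mult}, the first series for $M+M'$ is the product of the second series for $M$ and for $M'$. The coefficient of $u^{n-1}$ shows that both sides of \eqref{eq:kin} have the same moments.

For the last assertion take $n=N$, $M=VAV^*$ and $M'=V'BV'^*$ with independent Haar unitaries $V,V'$. Then $M+M'$ is conjugate to $A+UBU^*$ with $U=V^*V'$.
\end{proof}

\begin{example}
Let $N=2$ and let $A,B$ both have eigenvalues $\pm1$. Then $\Delta_1$ is the uniform distribution on $[-1,1]$ and $\Delta_2=\delta_{-1}+\delta_1-\Delta_1$. Thus $\E\,\mu_{A+UBU^*}=\Delta_1\ast\Delta_2$ has density $\frac12-\frac{2-|t|}4=\frac{|t|}4$ on $[-2,2]$.
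\end{example}

\subsection{Convexity in the size of the corner}

Primes on measures denote distributional derivatives.

\begin{proposition}\label{prop:second}
For invariant $M$ and $1\le k<N$ we have $\Delta_{k+1}^M-\Delta_k^M=(\tau_k^M)''$.
\end{proposition}
\begin{proof}
Let $z$ be real and larger than the essential supremum of $\|M\|$. Put $G=(z-M_{k+1})^{-1}$, a positive definite matrix, and let $\Gamma$ be its lower right $2\times2$ block. Jacobi's formula for the minors of an inverse gives
\[
\Gamma_{22}=\frac{\det(z-M_k)}{\det(z-M_{k+1})},\qquad \det\Gamma=\frac{\det(z-M_{k-1})}{\det(z-M_{k+1})},
\]
the empty determinant being $1$. Hence
\begin{equation}\label{eq:logs}
\int\log(z-t)\,(\Delta_{k+1}^M-\Delta_k^M)(\dd t)=\E[\log\det\Gamma-2\log\Gamma_{22}].
\end{equation}

The matrix $\Gamma$ is invariant. Conditionally on its eigenvalues $g_0,g_1$, we may therefore write
\[
\Gamma_{22}=(1-r)g_0+rg_1,\qquad |\Gamma_{12}|^2=r(1-r)(g_1-g_0)^2
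\]
with $r$ uniform on $[0,1]$. Apply the identity
\[
\psi(0)+\psi(1)-2\int_0^1\psi(r)\,\dd r=\int_0^1r(1-r)\psi''(r)\,\dd r
\]
to $\psi(r)=\log((1-r)g_0+rg_1)$. It shows that \eqref{eq:logs} equals $-\E[|\Gamma_{12}|^2/\Gamma_{22}^2]$.

The first $k$ entries of the last column of $G$ form the vector $\Gamma_{22}(z-M_k)^{-1}v_k$. Thus $\Gamma_{12}/\Gamma_{22}$ is the $k$th coordinate of $(z-M_k)^{-1}v_k$. By invariance all $k$ coordinates have the same law, so \eqref{eq:logs} equals
\[
-\frac1k\,\E\|(z-M_k)^{-1}v_k\|^2=\int\partial_t^2\log(z-t)\,\tau_k^M(\dd t).
\]
Expanding in powers of $1/z$, we find that $\Delta_{k+1}^M-\Delta_k^M$ and $(\tau_k^M)''$ have the same moments.
\end{proof}

\subsection{The comparison measure}

\begin{proof}[Proof of Theorem \ref{thm:haar}]
Let $K$ be uniform on $\{1,\dots,N\}$ and $K'=N+1-K$. Apply Theorem \ref{thm:kin} to $xA$ and $yB$. Since $\Delta_k^{xA}=D_x\Delta_k^A$, the family $\pi^U$ is represented by $\E[\Delta_K^A\otimes\Delta_{K'}^B]$. The family $\pi^\ast$ is represented by $\mu\otimes\nu=\E[\Delta_K^A]\otimes\E[\Delta_{K'}^B]$. By Proposition \ref{prop:second},
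\[
\Delta_K^A=\Delta_1^A+\sum_{j=1}^{N-1}\mathbf 1_{\{K>j\}}(\tau_j^A)'',
\]
and likewise for $B$. Therefore
\[
\mu\otimes\nu-\E[\Delta_K^A\otimes\Delta_{K'}^B]=-\sum_{j,l=1}^{N-1}\Cov(\mathbf 1_{\{K>j\}},\mathbf 1_{\{K'>l\}})\,(\tau_j^A)''\otimes(\tau_l^B)''.
\]
The coefficients are
\[
-\Cov(\mathbf 1_{\{K>j\}},\mathbf 1_{\{K'>l\}})=\frac{(N-j)(N-l)}{N^2}-\frac{(N-j-l)_+}{N}=\frac{\min\{jl,(N-j)(N-l)\}}{N^2}.
\]
By Lemma \ref{lem:rep}, \eqref{eq:mN} is a comparison measure.

The coefficients add up to $-\Cov(K,K')=(N^2-1)/12$. The unitary group acts irreducibly on the $(N^2-1)$-dimensional space of traceless Hermitian matrices, and $\Tr(A-\tr A)^2=N\Var(\mu)$. Hence $\tau_j^A(\R)=\E|(UAU^*)_{12}|^2=N\Var(\mu)/(N^2-1)$. This gives the total mass.

Taking $x=y=1$ in \eqref{eq:cm} proves (2) $\Rightarrow$ (1). Conversely, suppose that $f^{(4)}(t_0)<0$. Choose non-scalar $A$ close to $t_0I$ and non-scalar $B$ close to $0$. Then $\cm\neq0$ and $f^{(4)}(a+b)<0$ on its support, so (1) fails.
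\end{proof}

\begin{corollary}${}$
\begin{enumerate}[\rm(1)]
\item For Hermitian $A_1,\dots,A_n\in M_N(\C)$, independent Haar unitaries $U_i$ and $f^{(4)}\ge0$,
\[
\E\tr f\Big(\sum_{i=1}^nU_iA_iU_i^*\Big)\le\int f\,\dd(\mu_{A_1}\ast\dots\ast\mu_{A_n}).
\]
\item Let $w_{j,l}(A,B)$ be the average of the normalized traces of all words with $j$ letters $A$ and $l$ letters $B$, where $j,l\ge2$. If $A,B$ are positive semidefinite, or if $j,l$ are even, then
\[
\E\,w_{j,l}(A,UBU^*)\le\tr(A^j)\tr(B^l).
\]
\end{enumerate}
\end{corollary}
\begin{proof}
(1) Condition on $U_1,\dots,U_{n-1}$ and apply Theorem \ref{thm:haar}. Then use induction with the function $\int f(\cdot+b)\,\mu_{A_n}(\dd b)$.

(2) Take $f(t)=t^{j+l}$ in \eqref{eq:cm} and compare the coefficients of $x^jy^l$. The right-hand side of the claimed inequality exceeds the left by $j(j-1)l(l-1)\int a^{j-2}b^{l-2}\,\dd\cm\ge0$.
\end{proof}

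\section{From free compressions to free convolution}\label{sec:free}

By \eqref{eq:R} and Lagrange inversion, the $n$th moment of $\mu$ is $\frac1{n+1}[g^n](1+gR_\mu(g))^{n+1}$. Define $r_k^\mu(\theta)$ by $e^{\theta R_\mu(g)}=\sum_{k\ge0}r_k^\mu(\theta)g^k$. The binomial theorem and \eqref{eq:Rs} give the following identity of power series in $\theta$:
\begin{equation}\label{eq:laplace}
\widehat{\lambda_s^\mu}(\theta)=\sum_{k\ge0}\frac{s^{k+1}}{(k+1)!}\,\theta^kr_k^\mu(\theta).
\end{equation}
Thus the moments of $\lambda_s^\mu$ are polynomials in $s$. Derivatives with respect to $s$ will be understood on polynomial test functions.

\begin{proposition}\label{prop:secondfree}
For $0<s\le1$ we have $\partial_s^2\lambda_s^\mu=(\sigma_s^\mu)''$.
\end{proposition}
\begin{proof}
The Cauchy transform $g=sG_{\mu_s}(z)$ of $\lambda_s^\mu$ satisfies
\begin{equation}\label{eq:g}
z=s/g+R_\mu(g).
\end{equation}
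Differentiating in $z$ and in $s$ yields the well-known Burgers equation $\partial_sg=-\partial_zg/g$; cf.\ \cite{ST22}. Consequently, as series in $1/z$,
\[
\partial_s^2g=-\partial_z\frac{\partial_sg}{g}=-\partial_z^2\frac1g=-\frac1sF_{\mu_s}''(z)=\int\frac{2\,\sigma_s^\mu(\dd t)}{(z-t)^3}.
\]
The last expression is the Cauchy transform of $(\sigma_s^\mu)''$.
\end{proof}

In particular the moments of $\sigma_s^\mu$ are polynomials in $s$ and in the moments of $\mu$. This gives the weak continuity needed for the integrals of measures below. By \eqref{eq:laplace}, $\partial_s\lambda_s^\mu=\delta_{\bar\mu}$ at $s=0$. Hence $\partial_s\lambda_s^\mu$ is given by the compactly supported distribution
\begin{equation}\label{eq:Ds}
\Delta_s^\mu=\delta_{\bar\mu}+\int_0^s(\sigma_r^\mu)''\,\dd r,\qquad\text{and}\qquad\int_0^s\Delta_r^\mu\,\dd r=\lambda_s^\mu .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:free}]
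By \eqref{eq:laplace} and the beta integral,
\[
\int_0^1\widehat{\Delta_s^\mu}\,\widehat{\Delta_{1-s}^\nu}\,\dd s=\sum_{k,l\ge0}\theta^{k+l}r_k^\mu r_l^\nu\int_0^1\frac{s^k(1-s)^l}{k!\,l!}\,\dd s=\sum_{n\ge0}\frac{\theta^n}{(n+1)!}\sum_{k+l=n}r_k^\mu r_l^\nu .
\]
The inner sum is $r_n^{\mu\boxplus\nu}$, because $R$-transforms add. By \eqref{eq:laplace} with $s=1$, the right-hand side is $\widehat{\mu\boxplus\nu}$.
\end{proof}

Compression commutes with dilation. It follows that $\pi^\boxplus$ is represented by
\begin{equation}\label{eq:Wfree}
W^\boxplus=\int_0^1\Delta_s^\mu\otimes\Delta_{1-s}^\nu\,\dd s=\delta_{\bar\mu}\otimes\nu+\int_0^1(\sigma_s^\mu)''\otimes\lambda_{1-s}^\nu\,\dd s,
\end{equation}
where the second equality comes from \eqref{eq:Ds} and Fubini's theorem.

\begin{remark}\label{rem:H}
The covariance computation of Section \ref{sec:haar}, with $K$ uniform on $[0,1]$ and $K'=1-K$, shows that the comparison measure of $\pi^\ast$ over $\pi^\boxplus$ is
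\[
\int_0^1\!\!\int_0^1\min\{st,(1-s)(1-t)\}\,\sigma_s^\mu\otimes\sigma_t^\nu\,\dd s\,\dd t .
\]
For finitely supported $\mu,\nu$, an explicit positive expression for this measure was first obtained in \cite{Hei26}, by means of Gegenbauer expansions and tracial joint spectral measures.
\end{remark}

\section{Comparison measures for finite free convolution}\label{sec:fin}

\subsection{Perturbations of rank one}

Let $\beta_\vartheta=(1-\vartheta)\delta_0+\vartheta\delta_1$. We show that the curve $\vartheta\mapsto\mu\boxplus\beta_\vartheta$ is convex in the sense of comparison measures, and that finite free convolution lies on its tangent at $\vartheta=0$.

\begin{proof}[Proof of Theorem \ref{thm:fin} \eqref{fin1}]
By symmetry we may assume that $q(z)=(z-b_0)^{d-1}(z-b_0-b_1)$. It suffices to treat $b_0=0$, $b_1=1$, so that $\nu=\beta_{1/d}$. Indeed, if $\cm$ is a comparison measure in this case, then $b_1^2$ times its image under $(a,b)\mapsto(a,b_0+b_1b)$ is one in general.

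Fix $x,y\in\R$ and a polynomial $f$, and consider the polynomial
\[
\psi(\vartheta)=\int f\,\dd(D_x\mu\boxplus D_y\beta_\vartheta).
\]

Step 1. We claim that
\begin{equation}\label{eq:tangent}
\int f\,\dd\pi^\fin_{x,y}=\psi(0)+\tfrac1d\,\psi'(0).
\end{equation}
Let $G_\vartheta$ be the Cauchy transform of $D_x\mu\boxplus D_y\beta_\vartheta$. Every free cumulant of $\beta_\vartheta$ is $\vartheta+O(\vartheta^2)$. Hence $R_{D_y\beta_\vartheta}(g)=\vartheta y/(1-yg)+O(\vartheta^2)$ coefficientwise, and differentiating \eqref{eq:R} gives
\[
\partial_\vartheta G_\vartheta\big|_{\vartheta=0}=-\frac{yG_0'}{1-yG_0}.
\]
On the other hand, by \eqref{eq:ffc},
\[
D_xp\boxplus_dD_yq=D_xp-\tfrac yd(D_xp)'=D_xp\cdot(1-yG_0).
\]
Taking $1/d$ times the logarithmic derivative, we see that $\pi^\fin_{x,y}$ has Cauchy transform $G_0+\frac1d\partial_\vartheta G_\vartheta|_{\vartheta=0}$. This proves \eqref{eq:tangent}.

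Step 2. Let $P,Q$ be free projections of traces $s,\vartheta$. For $n\ge1$, the $n$th moment of $\lambda_s^{\beta_\vartheta}$ is the trace of $(PQ)^n$, which is symmetric in $s$ and $\vartheta$. Therefore $\lambda_s^{\beta_\vartheta}=\lambda_\vartheta^{\beta_s}+(s-\vartheta)\delta_0$, and Proposition \ref{prop:secondfree} gives
\[
\partial_\vartheta^2\lambda_s^{\beta_\vartheta}=(\sigma_\vartheta^{\beta_s})''.
\]
Now use the second expression in \eqref{eq:Wfree}, with $\beta_\vartheta$ in place of $\nu$. Its first term is affine in $\vartheta$, so
\[
\psi''(\vartheta)=x^2y^2\int_0^1\!\!\iint f^{(4)}(xa+yb)\,\sigma_s^\mu(\dd a)\,\sigma_\vartheta^{\beta_{1-s}}(\dd b)\,\dd s .
\]

Step 3. We have $\int f\,\dd\pi^\boxplus_{x,y}=\psi(1/d)$. By \eqref{eq:tangent} and Taylor's formula, \eqref{eq:cm} holds with the non-negative measure
\[
\cm=\int_0^{1/d}\Big(\frac1d-\vartheta\Big)\int_0^1\sigma_s^\mu\otimes\sigma_\vartheta^{\beta_{1-s}}\,\dd s\,\dd\vartheta .
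\]
It extends from polynomials to all $f\in C^4(\R)$ by approximation.
\end{proof}

\subsection{A counterexample in degree three}

From now on $\mu=\nu=\frac13(\delta_{-1}+\delta_0+\delta_1)$. For $\varepsilon>0$ define a smooth convex function $\phi_\varepsilon$ by
\[
\phi_\varepsilon(0)=0,\qquad \phi_\varepsilon'(t)=\frac2\pi\arctan\frac t\varepsilon .
\]
Then $|\phi_\varepsilon'|\le1$, and both $\phi_\varepsilon(t)$ and $t\phi_\varepsilon'(t)$ tend to $|t|$ as $\varepsilon\downarrow0$. Put $h_\varepsilon(s)=\langle\Delta_s^\mu,\phi_\varepsilon\rangle$.

\begin{lemma}\label{lem:h}
As $\varepsilon\downarrow0$, the functions $h_\varepsilon$ converge uniformly on $[0,1]$ to
\[
h(s)=\frac2\pi\int_0^{\min\{s,2/3\}}\sqrt{\frac{2/3-r}{r}}\;\frac{\dd r}{1-r}.
\]
Moreover $\int_0^1h(s)h(1-s)\,\dd s<0.42$.
\end{lemma}
\begin{proof}
Step 1. Since $\phi_\varepsilon''(t)=\frac2\pi\frac{\varepsilon}{t^2+\varepsilon^2}$, formulas \eqref{eq:Ds} and \eqref{eq:sigma} give
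\[
h_\varepsilon(s)=\frac2\pi\int_0^s\frac{\operatorname{Im}F_{\mu_r}(i\varepsilon)-\varepsilon}{r}\,\dd r .
\]
Fix $r\in(0,1)$. Putting $g=G_\mu(\omega)$ in \eqref{eq:g}, with $r$ in place of $s$, we obtain for large $|\omega|$
\[
F_{\mu_r}(z)-z=F_\mu(\omega)-\omega,\qquad\text{where}\quad z=\omega-(1-r)F_\mu(\omega).
\]
Here $F_\mu(\omega)=\omega-2\omega/(3\omega^2-1)$. For $\omega=iv$ this becomes
\begin{equation}\label{eq:param}
\operatorname{Im}F_{\mu_r}(i\varepsilon)-\varepsilon=\frac{2v}{3v^2+1},\qquad\text{where}\quad\varepsilon=v\Big(r-\frac{2(1-r)}{3v^2+1}\Big).
\end{equation}
Let $v_r=\sqrt{(2/3-r)_+/r}$. As $v$ runs through $(v_r,\infty)$, the number $\varepsilon$ increases from $0$ to $\infty$. By real analyticity, \eqref{eq:param} holds on this whole interval.

The integrand in $h_\varepsilon$ thus tends to $2v_r/(r(3v_r^2+1))=v_r/(1-r)$. For $v>v_r$ we have $3v^2+1\ge2/(3r)$, so the integrand is at most $2/(r\sqrt{3v^2+1})\le\sqrt{6/r}$. Dominated convergence proves the first claim.

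Step 2. The substitution $r=\frac23\sin^2\varphi$ gives
\[
h\big(\tfrac23\sin^2\varphi\big)=\frac4\pi\Big(\varphi-\frac1{\sqrt3}\arctan\frac{\tan\varphi}{\sqrt3}\Big),\qquad 0\le\varphi<\frac\pi2 .
\]
Hence
\[
h(\tfrac13)=1-\frac2{3\sqrt3},\qquad h(\tfrac12)=\frac43-\frac1{\sqrt3},\qquad H:=h(\tfrac23)=2-\frac2{\sqrt3}.
\]
Also $\int_0^1h(s)\,\dd s=\int|t|\,\mu(\dd t)=\frac23$ by \eqref{eq:Ds}. Therefore
\[
\int_0^1h(s)h(1-s)\,\dd s=\tfrac43H-H^2+\int_0^1\big(H-h(s)\big)\big(H-h(1-s)\big)\,\dd s .
\]
We have $\frac43H-H^2<0.4126$. The last integrand vanishes outside $[\frac13,\frac23]$. On this interval, since $h$ is non-decreasing, it is at most
\[
\big(H-h(\tfrac13)\big)\big(H-h(\tfrac12)\big)<0.231\cdot0.09<0.021 .
\]
The total is less than $0.4126+0.007<0.42$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fin} \eqref{fin2}]
By \eqref{eq:ffc} we have $(D_xp\boxplus_3D_yq)(z)=z^3-\varrho^2z$ with $\varrho=\sqrt{x^2+y^2}$. Let $(n_1,n_2,n_3)$ be uniform on the unit sphere of $\R^3$, and define
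\[
\langle W^\fin,\Psi\rangle=\tfrac13\Psi(0,0)+\tfrac23\,\E\big[(\Psi+a\,\partial_a\Psi+b\,\partial_b\Psi)(n_1,n_2)\big].
\]
The variable $xn_1+yn_2$ is uniform on $[-\varrho,\varrho]$. Hence
\[
\langle W^\fin,f(xa+yb)\rangle=\tfrac13f(0)+\tfrac13\int_{-1}^1\frac{\dd}{\dd t}\big(tf(\varrho t)\big)\,\dd t=\tfrac13\big(f(0)+f(\varrho)+f(-\varrho)\big),
\]
and so $W^\fin$ represents $\pi^\fin$.

Suppose that a comparison measure $\cm$ exists, and let $\Psi_\varepsilon(a,b)=\phi_\varepsilon(a)\phi_\varepsilon(b)$. By Lemma \ref{lem:rep},
\[
\langle W^\boxplus,\Psi_\varepsilon\rangle-\langle W^\fin,\Psi_\varepsilon\rangle=\int\phi_\varepsilon''(a)\phi_\varepsilon''(b)\,\cm(\dd a,\dd b)\ge0 .
\]
By \eqref{eq:Wfree}, the first term equals $\int_0^1h_\varepsilon(s)h_\varepsilon(1-s)\,\dd s$. Its limit as $\varepsilon\downarrow0$ is less than $0.42$ by Lemma \ref{lem:h}. By dominated convergence, the second term tends to $2\,\E|n_1n_2|$. For a standard Gaussian vector $\gamma\in\R^3$ we have $\E|n_1n_2|=\E|\gamma_1\gamma_2|/\E|\gamma|^2=2/(3\pi)$. The second limit is thus $4/(3\pi)>0.424$, a contradiction.
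\end{proof}

\subsection{Problems}
\begin{enumerate}[\rm(1)]
\item Does $\pi^\ast$ have a comparison measure over the analogue of $\pi^U$ for Haar orthogonal matrices? Propositions \ref{prop:mult} and \ref{prop:second} both depend on the unitary group.
\item Does $\pi^\ast$ have a comparison measure over $\pi^\fin$ for all $p,q$? This is not excluded by Theorem \ref{thm:fin} \eqref{fin2}.
\end{enumerate}

\end{document}
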